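\documentclass[reqno]{amsart}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}
  \newtheorem{lemma}{Lemma}
  \newtheorem{proposition}{Proposition}

\newcommand\R{\mathbb R}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title{Smooth perfectness without Herman's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Haller, Rybicki and Teichmann deduced from Herman's theorem on the torus that a compactly supported
diffeomorphism near the identity is a product of four commutators which depend smoothly on it.
We give a short proof that needs no small divisors and no hard inverse function theorem.
It consists of a contraction argument on the real line and a finite recursion along a gradient flow.
It yields three commutators on every manifold, dimension one included.
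\end{abstract}

\maketitle

\section{Introduction and statement of the result}\label{S:intro}

Throughout, $M$ is a second countable smooth manifold without boundary, of dimension $n\geq1$.
Its compactly supported diffeomorphisms form a Lie group $\Diff^\infty_c(M)$ in the convenient setting of Kriegl and Michor.
Only the following description of the smooth structure will be used, see \cite[Sections~27, 42.5 and 43.1]{KM97}.
Call a family $g_t$, with $t$ in an open subset of $\R^d$, \emph{smooth} if $(t,x)\mapsto g_t(x)$ is smooth and,
locally in $t$, the supports stay in a compact set. For $d=1$ these are the smooth curves.
A set is $c^\infty$-open if its preimage under every smooth curve is open, and a map on such a set is smooth
if it takes smooth curves to smooth curves.

We write $[k,h]:=khk^{-1}h^{-1}$, products being compositions, and $\exp(X)$ for the time one map of a complete vector field $X$.
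Complete vector fields $X_1,\dotsc,X_N$ determine a smooth map $K\colon\Diff^\infty_c(M)^N\to\Diff^\infty_c(M)$,
\begin{equation}\label{E:K}
K(g_1,\dotsc,g_N):=[g_1,\exp(X_1)]\cdots[g_N,\exp(X_N)].
\end{equation}
By a \emph{smooth local right inverse at the identity} we mean a smooth map $\sigma$, defined on a $c^\infty$-open
neighborhood of $\id$, with $K(\sigma(g))=g$ and $\sigma(\id)=(\id,\dotsc,\id)$. We will prove:

\begin{theorem}\label{T:main}
Every manifold $M$ of dimension $n\geq1$ carries three smooth complete vector fields $X_1,X_2,X_3$ for which the map
\eqref{E:K} has a smooth local right inverse at the identity. They can be found in any prescribed neighborhood of zero
for the strong Whitney $C^\infty$-topology.
\end{theorem}

Since zero vector fields may be appended, this contains both theorems of Haller, Rybicki and Teichmann \cite{HRT13}.
For $n\geq2$, their Theorem~1 provides $N=4$ vector fields which are $C^0$-small, and $N=3$ under a Morse theoretic hypothesis on $M$.
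Their Theorem~2 provides $N=6(n+1)$ vector fields which are $C^\infty$-small.

These statements refine the perfectness of the identity component of $\Diff^\infty_c(M)$, to which there are two classical routes.
Thurston's \cite{T74} starts from Herman's theorem \cite{H73}, a small divisor result proved with the Nash--Moser method.
The proof in \cite{HRT13} takes Herman's theorem as given. So do Mann's short proof of perfectness \cite{Ma16}
and the local perfectness theorem for the line in \cite{EM25}.
The second route is that of Mather \cite{M74} and Epstein \cite{E84}; see \cite{CKK19} for an account in dimension one
and \cite{L08} for a leafwise variant. One dilates a diffeomorphism, rolls it up, and applies the Schauder--Tychonoff theorem.
This says nothing about the dependence of the commutators on $g$.

We follow the second route, but only on the real line. The dilation, the rolling up and the resulting conjugacy are Mather's.
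Our observation is that they can be arranged into a contraction, whose fixed point depends smoothly on parameters
by the familiar method of bounding the derivatives of the iterates. Regarding the other coordinates as parameters,
as in \cite{HT03,HRT13,Ma16}, then takes care of all dimensions. The resulting commutators are merged into two by the
displacement trick of Burago, Ivanov and Polterovich \cite{BIP08}, as in \cite{HRT13}.
Finally, one commutator with a gradient flow moves the support of $g$ into small balls around the critical points.
Gradient flows serve to compress supports in \cite{T08,HRT13}, and a linear recursion similar to ours
is used for Lie brackets in \cite[Lemma~2.1]{Z26}.

Compared with \cite{HRT13}, a chain rule estimate thus replaces Herman's theorem, together with the detour through tori and $\mathrm{PSL}_2(\R)$.
A single recursion replaces fragmentation, the covering by $n+1$ families of balls, and the case analysis at the critical levels.
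Beyond calculus we use two textbook facts: in the strong topology, diffeomorphisms form an open set of maps \cite[Section~2.1]{H76},
and Morse functions form a dense set of functions \cite[Section~6.1]{H76}.

The following terminology will be convenient. For closed $Q\subseteq M$, let $\Diff^\infty_Q(M)$ consist of the elements of $\Diff^\infty_c(M)$ supported in $Q$.
An \emph{admissible map on} $\Diff^\infty_Q(M)$ is a diffeomorphism valued map $\sigma$, defined on a subset $\mathcal U\ni\id$,
such that $\sigma(\id)=\id$ and, for every smooth family $g_t$ in $\Diff^\infty_Q(M)$, the set $\{t:g_t\in\mathcal U\}$ is open
and $\sigma(g_t)$ is a smooth family on it. Pointwise products, pointwise inverses and compositions of admissible maps are admissible on their
natural domains, and identities between them are meant on these domains.
For Theorem~\ref{T:main} it suffices to find a right inverse with admissible components.

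Section~\ref{S:mather} contains the fixed point argument, and with it all the estimates.
In Section~\ref{S:small} we pass to small vector fields on $\R^n$, and in Section~\ref{S:two} to two commutators.
Section~\ref{S:grad} treats the gradient flow and ends with the proof of Theorem~\ref{T:main}.

\section{Mather's construction revisited}\label{S:mather}

In this section functions of $x\in\R$ may depend smoothly on a parameter $t$ in a closed ball of $\R^d$.
Primes, compositions and inverses refer to $x$. Put
$$
|u|_{j,r}:=\max_{|\beta|=j}\,\sup_{t,x}\,\bigl|\partial_t^\beta\partial_x^ru(t,x)\bigr|.
$$

\begin{lemma}\label{L:chain}
Let $w=f_\ell^{\pm1}\cdots f_1^{\pm1}$, where the $f_i$ are diffeomorphisms of $\R$ with $2^{-1/\ell}\leq f_i'\leq2^{1/\ell}$.
Let $E_{j,r}$ be the maximum of $|f_i-\id|_{j,q}$ over all $i$ and all $q\leq r$ with $(j,q)\neq(0,0)$, and assume these numbers are finite.
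Then, for $r\geq3$ and $j\geq1$,
\begin{align*}
|w|_{0,r}&\leq2^{r+1}\sum_i|f_i|_{0,r}+\pi_r(E_{0,r-1})\,E_{0,r-1},\\
|w|_{j,r}&\leq2^{r+1}\sum_i|f_i|_{j,r}+\pi_r(E_{0,r+1})\,E_{j,r-1}+R_{j,r}.
\end{align*}
Here $\pi_r$ is a polynomial without constant term, depending only on $\ell$ and $r$.
Further, $R_{1,r}=0$, and $R_{j,r}$ is a polynomial, depending only on $\ell,j,r$, in finitely many $E_{i,q}$ with $i<j$.
\end{lemma}

\begin{proof}
Let $\varphi_i$ be the composition of the rightmost $i-1$ factors of $w$ if $f_i$ has exponent $1$, and of the rightmost $i$ factors otherwise.
Put $a_i:=\pm w'/(f_i\circ\varphi_i)'$, with the sign of that exponent. For each parameter $t_\nu$ the chain rule gives
$$
w''=\sum_ia_i\cdot(\varphi_i')^2\cdot(f_i''\circ\varphi_i),\qquad
\partial_{t_\nu}w=\sum_ia_i\cdot\bigl((\partial_{t_\nu}f_i)\circ\varphi_i\bigr).
$$
Up to sign, $a_i$ and $\varphi_i'$ are products of at most $\ell$ of the functions $f_l'\circ\varphi_l$ and their reciprocals.
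Hence they are bounded by $2$. By induction on $q\geq1$, their $q$-th derivatives in $x$ are bounded by polynomials in $E_{0,q+1}$ without constant term.

Apply $\partial_x^{r-2}$ to the first formula. The terms $a_i\cdot(\varphi_i')^r\cdot(f_i^{(r)}\circ\varphi_i)$ give the sum in the first estimate.
Every other term contains some $f_i^{(q)}\circ\varphi_i$ with $2\leq q<r$, multiplied by at least one derivative of $a_i$ or $\varphi_i'$.
These derivatives have order at most $r-2$, and the first estimate follows.

Differentiating the second formula $j-1$ times in the parameters, we get
$$
\partial_t^\beta w=\sum_ia_i\cdot\bigl((\partial_t^\beta f_i)\circ\varphi_i\bigr)+\cdots,\qquad|\beta|=j.
$$
The omitted terms are absent for $j=1$, and in them each occurrence of an $f_l$ carries fewer than $j$ parameter derivatives.
Now apply $\partial_x^r$. The omitted terms give $R_{j,r}$. The displayed sum is treated as before,
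the derivatives of $a_i$ and $\varphi_i'$ now having order at most $r$. The coefficients in this last step do not depend on $\beta$.
\end{proof}

Let $T(x):=x+1$. The obstruction to writing a diffeomorphism near the identity as $[k,T]$, with $k$ a translation near both ends,
is a periodic function, known as Mather's invariant. We will cancel it by a commutator $[f,A]$, where $A$ dilates by a large factor $\lambda$.
The invariant of $f$ can be prescribed, while that of $AfA^{-1}$ is comparatively small:
the dilation multiplies $r$-th derivatives by $\lambda^{1-r}$, and the longer support costs only a factor of order $\lambda$.

\begin{proposition}\label{P:line}
There is an integer $\lambda\geq3$ with the following property. For $s\geq2$ put $A(x):=\lambda x+s$ and $I:=[s+2\lambda,s+2\lambda+2]$.
Then there is $\delta>0$ such that every $g\in\Diff^\infty_I(\R)$ with $|g|_{0,4}<\delta^2$ can be written as
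$$
g=[f,A]\,[k,T].
$$
Here $f\in\Diff^\infty_{[0,2]}(\R)$, and the diffeomorphism $k$ is a translation on $(-\infty,-1]$ and the identity to the right of $I$.
If $g=\id$, then $f=k=\id$. If $g$ depends smoothly on parameters, then so do $f$ and $k$.
\end{proposition}

\begin{proof}
Let $\mathcal P$ be the space of smooth $1$-periodic functions $v$ with $v(0)=0$.
All their derivatives have a zero in each period, so $|v|_{j,r}\leq|v|_{j,r+1}$.
Fix a smooth $\theta\colon\R\to[0,1]$ which is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. By the Leibniz rule,
$$
|\theta v|_{j,r}\leq|v|_{j,r}+\kappa_r|v|_{j,r-1},\qquad r\geq1,
$$
where $\kappa_r$ depends only on $\theta$ and $r$. Fix an integer $\lambda\geq384(1+\kappa_3+\kappa_4)$.
Below, $v$ lies in $\mathcal B:=\{v\in\mathcal P:|v|_{0,4}\leq\delta\}$, and $\delta$ will be decreased finitely many times.

\emph{Step 1: rolling up.}
For small $\delta$ we have diffeomorphisms
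$$
c:=\id+\theta v,\qquad f:=Tc^{-1}T^{-1}c,\qquad G:=g\,AfA^{-1}\,T.
$$
Since $c(x)-1=c(x-1)$ for $x\leq0$ and for $x\geq2$, the support of $f$ lies in $[0,2]$, and that of $AfA^{-1}$ in $[s,s+2\lambda]$.
Thus $f$, $AfA^{-1}$ and $g$ commute, and $G=T$ outside $(s-1,s+2\lambda+1)$.
For small $\delta$ we also have $|G^{3\lambda}-T^{3\lambda}|\leq1$.
Hence the sequence $T^{-i}G^i$ is eventually constant on each half line $[x,\infty)$, and its limit $\alpha$ satisfies
$$
\alpha G=T\alpha,\qquad\alpha=T^{-3\lambda}G^{3\lambda}\ \text{ on $[s-1,\infty)$},\qquad\alpha=\id\ \text{ to the right of $I$}.
$$
By the first relation, $\alpha-\id$ is $1$-periodic on $(-\infty,s]$. So $\alpha$ is a diffeomorphism with $|\alpha-\id|\leq1$,
and there is a unique $\Theta=\Theta(g,v)\in\mathcal P$ with
$$
\alpha=\id+\Theta+\alpha(0)\quad\text{on $(-\infty,s]$}.
$$
All of this depends smoothly on parameters if $g$ and $v$ do, and $\Theta(\id,0)=0$.

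\emph{Step 2: a fixed point gives the commutators.}
Suppose $\Theta(g,v)=v$. Then $\alpha=c+\alpha(0)$ on $[1,2]$, so there is a diffeomorphism $\tilde\alpha$ equal to
$c+\alpha(0)$ on $(-\infty,2]$ and to $\alpha$ on $[1,\infty)$.
For $x\geq1$ we have $f^{-1}G(x)=G(x)\geq2$. For $x\leq1$ we have $f^{-1}G(x)=f^{-1}T(x)=c^{-1}Tc(x)\leq2$.
In both cases $\tilde\alpha f^{-1}G(x)=T\tilde\alpha(x)$. Therefore $k:=\tilde\alpha^{-1}$ satisfies
$$
[k,T]=f^{-1}GT^{-1}=f^{-1}g\,AfA^{-1}=[f,A]^{-1}g,
$$
and it has the required form near both ends. It remains to find a fixed point $v$ which is smooth in the parameters and vanishes for $g=\id$.

\emph{Step 3: estimates.}
Looking at the period $[s-1,s]$, we see that $|\Theta|_{j,r}\leq|G^{3\lambda}|_{j,r}$ for $r\geq2$. With $C:=AcA^{-1}$ we have
$$
G^{3\lambda}=\bigl(g\,T^\lambda C^{-1}T^{-\lambda}C\,T\bigr)^{3\lambda},\qquad|C-\id|_{j,r}=\lambda^{1-r}|\theta v|_{j,r}.
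$$
Also $|g-\id|_{j,r}\leq2|g-\id|_{j,r+1}$, since $I$ has length $2$.
For small $\delta$, Lemma~\ref{L:chain} applies to this word of length $18\lambda$. The translations contribute nothing, so
$E_{0,4}=O(\delta)$ and $E_{j,2}=O(|v|_{j,3}+|g|_{j,3})$, with constants independent of $j$.
The letter $C$ occurs $6\lambda$ times, and for $r\geq3$,
$$
2^{r+1}\cdot6\lambda\cdot\lambda^{1-r}=48\,(2/\lambda)^{r-2}\leq\frac{96}\lambda\leq\frac1{4(1+\kappa_3+\kappa_4)}.
$$
So its total contribution to the leading terms in the lemma is at most $\frac14|v|_{j,r}$ if $r=3,4$,
and at most $\frac14|v|_{j,r}+\kappa_r|v|_{j,r-1}$ if $r\geq5$. In particular,
\begin{align*}
|\Theta|_{0,4}&\leq\tfrac14\delta+O(\delta^2),\\
|\Theta|_{j,3}&\leq\bigl(\tfrac14+O(\delta)\bigr)|v|_{j,3}+O(|g|_{j,3})+R_{j,3},\qquad j\geq1,
\end{align*}
again with constants independent of $j$. Now fix $\delta$ so small that $\Theta(g,\cdot)$ maps $\mathcal B$ into itself and
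the coefficient of $|v|_{j,3}$ is at most $\frac12$.

Order the pairs $(j,r)$ with $j\geq0$ and $r\geq3$ lexicographically. For each of them except $(0,3)$ we obtain
\begin{equation}\label{E:main}
|\Theta(g,v)|_{j,r}\leq\tfrac12|v|_{j,r}+B_{j,r},
\end{equation}
where $B_{j,r}$ is a polynomial in finitely many seminorms of $g-\id$ and finitely many $|v|_{i,q}$ with $(i,q)$ preceding $(j,r)$.
For $r=3$ this has just been shown. For $r\geq4$ it holds because the remainders in Lemma~\ref{L:chain} involve only preceding seminorms.
Moreover, $B_{1,3}=0$ if $g$ does not depend on $t$.

\emph{Step 4: iteration.}
Keep $g$ fixed and apply \eqref{E:main} with $(j,r)=(1,3)$ to the segment $(1-t)u+tv$, $0\leq t\leq1$. This gives
\begin{equation}\label{E:contr}
|\Theta(g,v)-\Theta(g,u)|_{0,3}\leq\tfrac12|v-u|_{0,3},\qquad u,v\in\mathcal B.
\end{equation}
Hence the sequence $v_0:=0$, $v_{i+1}:=\Theta(g,v_i)$ converges uniformly to a function $v$, which vanishes if $g=\id$.
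Now let $g$ depend on $t$. We claim that $\sup_i|v_i|_{j,r}<\infty$ for all $j\geq0$ and $r\geq3$.
For $(0,3)$ this holds since $v_i\in\mathcal B$. If it holds for all pairs preceding $(j,r)$, then \eqref{E:main} gives
$|v_{i+1}|_{j,r}\leq\frac12|v_i|_{j,r}+B$ with $B$ independent of $i$, whence $|v_i|_{j,r}\leq2B$.
As the pairs are well ordered, the claim follows.
By the Arzel\`a--Ascoli theorem, $v$ is smooth in $(t,x)$ and lies in $\mathcal B$. By \eqref{E:contr}, it is a fixed point.
\end{proof}

\section{Small vector fields}\label{S:small}

Next we replace $A$ and $T$ by flows of small compactly supported vector fields, and let the dimension be arbitrary.
In exchange, $g$ has to be supported in a very small cube. Write $Q_a:=[-a,a]^n$.

\begin{proposition}\label{P:cube}
Let $a>0$. There are arbitrarily $C^\infty$-small vector fields $Y_1,\dotsc,Y_{2n}$ on $\R^n$ supported in $Q_a$,
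a number $0<\varepsilon\leq a/2$, and admissible maps $\sigma_1,\dotsc,\sigma_{2n}$ on $\Diff^\infty_{Q_\varepsilon}(\R^n)$
with values in $\Diff^\infty_{Q_a}(\R^n)$, such that
$$
g=[\sigma_1(g),\exp(Y_1)]\cdots[\sigma_{2n}(g),\exp(Y_{2n})].
$$
\end{proposition}

\begin{proof}
First let $n=1$. We keep the notation of Proposition~\ref{P:line}. Let $x_0:=-s/(\lambda-1)$ be the fixed point of $A$, and $x_1$ the midpoint of $I$.
For an integer $m\geq1$ put
$$
Z:=\tfrac{\log\lambda}m(x-x_0)\partial_x,\qquad h:=\exp(Z),
$$
so that $h^m=A$. Choose $s\geq2$ so large that $h(0)=s(\lambda^{1/m}-1)/(\lambda-1)\geq2$.
If $f$ is supported in $[0,2]$, its conjugates $h^ifh^{-i}$ then commute, and hence
$$
[f,A]=[\tilde f,h],\qquad\tilde f:=\prod_{i=0}^{m-1}h^ifh^{-i}.
$$

Fix a smooth function $\xi$ which is positive on $(-a,a)$, zero elsewhere, and $1$ on $[-a/2,a/2]$. Set
$$
Y_1:=\tfrac{\log\lambda}m\,\xi(x)\bigl(x+\varepsilon(x_1-x_0)\bigr)\partial_x,\qquad Y_2:=\varepsilon\,\xi(x)\partial_x.
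$$
These fields are as small as we wish if first $m$ is large and then $\varepsilon$ is small.
The flow line $\psi(x):=\exp((x-x_1)Y_2)(0)$ is a diffeomorphism $\R\to(-a,a)$ which conjugates the translation by $\tau$ into $\exp(\tau Y_2)$.
For small $\varepsilon$ we have $\psi(x)=\varepsilon(x-x_1)$ on $J:=[0,x_1+1]$. Then $\psi(I)=Q_\varepsilon$, and $\psi_*Z=Y_1$ on $\psi(J)$.
The flow of $Z$ keeps $\supp\tilde f\subseteq[0,h^{m-1}(2)]$ inside $J$ up to time one, so $\exp(Y_1)\psi=\psi h$ on $\supp\tilde f$.

Given $g\in\Diff^\infty_{Q_\varepsilon}(\R)$ with small fourth derivative, Proposition~\ref{P:line} now yields $\psi^{-1}g\psi=[\tilde f,h][k,T]$.
Put $\sigma_1(g):=\psi\tilde f\psi^{-1}$ and $\sigma_2(g):=\psi k\psi^{-1}$, both extended by the identity outside $(-a,a)$.
The map $\sigma_2(g)$ is the identity on $(\varepsilon,\infty)$, and on $(-\infty,\psi(-1))$ it equals $\exp(\tau Y_2)$ with $\tau=k(-1)+1$.
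So it is smooth, also with respect to parameters, and $\sigma_1,\sigma_2$ are admissible.
Since $[\tilde f,h]$ depends on $h$ only through its restriction to $\supp\tilde f$, we get $g=[\sigma_1(g),\exp(Y_1)][\sigma_2(g),\exp(Y_2)]$.

For general $n$, keep $\varepsilon$, let $g^1,\dotsc,g^n$ be the components of $g$, and put
$$
\gamma_i(x):=\bigl(x^1,\dotsc,x^i,g^{i+1}(x),\dotsc,g^n(x)\bigr),\qquad0\leq i\leq n.
$$
It is an open condition that all $\gamma_i$ be diffeomorphisms. When it holds, $g=g_1\cdots g_n$, where $g_i:=\gamma_{i-1}\gamma_i^{-1}$ is supported in $Q_\varepsilon$
and changes only the $i$-th coordinate. Apply the case $n=1$ to $g_i$ on each line parallel to the $i$-th axis,
with the other coordinates as additional parameters. The required bound on the fourth derivative is again an open condition, as $Q_\varepsilon$ is compact.
This gives two admissible maps $\sigma_{2i-1},\sigma_{2i}$, whose values are the identity on the lines missing $Q_\varepsilon$.
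As $Y_{2i-1},Y_{2i}$ take the two fields above, in the variable $x^i$, multiplied by $\prod_{l\neq i}\xi(x^l)$.
This factor is $1$ on the lines meeting $Q_\varepsilon$. Hence $g_i=[\sigma_{2i-1}(g),\exp(Y_{2i-1})][\sigma_{2i}(g),\exp(Y_{2i})]$ on every line.
\end{proof}

\section{Reducing to two commutators}\label{S:two}

The argument in this section is the one of \cite{BIP08}, in the form given to it in \cite{HRT13}.

\begin{proposition}\label{P:two}
There are arbitrarily $C^\infty$-small vector fields $X_1,X_2$ on $\R^n$ supported in $Q_1$, a number $0<\varepsilon<1$,
and admissible maps $\varrho_1,\varrho_2$ on $\Diff^\infty_{Q_\varepsilon}(\R^n)$ with values in $\Diff^\infty_{Q_1}(\R^n)$, such that
$$
g=[\varrho_1(g),\exp(X_1)]\,[\varrho_2(g),\exp(X_2)].
$$
\end{proposition}

\begin{proof}
Take a small field $X_1$ supported in $Q_1$, parallel to the first axis and nonzero at the origin, and put $\phi:=\exp(X_1)$.
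The points $\phi^i(0)$ are distinct, so for some $0<a<1$ the sets $\phi^i(Q_a)\subseteq Q_1$, $0\leq i\leq2n$, are disjoint.
Apply Proposition~\ref{P:cube} with this $a$, and with $Y_i$ so small that $X_2:=\sum_{i=1}^{2n}\phi^i_*Y_i$ is as small as required.
Write $c_i:=[\sigma_i(g),\exp(Y_i)]$ and set
$$
\varrho_1(g):=\prod_{i=1}^{2n}\phi^{i-1}(c_i\cdots c_{2n})\phi^{1-i},\qquad
\varrho_2(g):=\prod_{i=1}^{2n}\phi^i\sigma_i(g)\phi^{-i}.
$$
On $Q_a$ the commutators $[\varrho_1(g),\phi]$ and $[\varrho_2(g),\exp(X_2)]$ equal $c_1\cdots c_{2n}=g$ and $\id$, respectively.
On $\phi^i(Q_a)$, $1\leq i\leq 2n$, they equal $\phi^ic_i^{-1}\phi^{-i}$ and $\phi^ic_i\phi^{-i}$.
Elsewhere both are the identity. So their product is $g$.
\end{proof}

\section{The gradient flow}\label{S:grad}

Recall that, for a locally finite family of compact sets $L_i\subseteq M$, a sum of vector fields supported in the $L_i$
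lies in a given strong Whitney $C^\infty$-neighborhood of zero as soon as each summand is sufficiently $C^\infty$-small.
By a partition of unity, every vector field can thus be brought into that neighborhood by multiplying it with a positive function.

\begin{proposition}\label{P:grad}
There are a complete vector field $X$ on $M$, arbitrarily small in the strong Whitney $C^\infty$-topology,
and a closed discrete set $P\subseteq M$ with the following property. For every open $U\supseteq P$ there are admissible maps
$g\mapsto\bar g$ and $g\mapsto k$ on $\Diff^\infty_c(M)$ such that
$$
g=\bar g\,[k,\exp(X)],\qquad\supp\bar g\subseteq U.
$$
\end{proposition}

\begin{proof}
Choose a proper smooth function $\rho\colon M\to[0,\infty)$ and a Morse function $F$ with $|F-\cos(\pi\rho)|<1$.
Let $P$ be the critical set of $F$. Put $X:=\eta\grad F$ for some Riemannian metric, where the function $\eta>0$ makes $X$ as small as required.
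The function $F$ is monotone along flow lines, and its sign alternates on the integer levels of $\rho$.
So no flow line meets three consecutive integer levels, and $\rho$ varies by at most $3$ along each flow line.
Consequently $X$ is complete, and every compact set lies in a compact set invariant under $h:=\exp(X)$.
Moreover, every backward orbit $h^{-i}(x)$, $i\geq0$, has an accumulation point $y$. By monotonicity $F(h(y))=F(y)$, so $y\in P$.

Choose a locally finite family of disjoint charts $W_p\cong\R^n$ in $U$, centered at the points $p\in P$.
Let $\chi\colon M\to[0,1]$ be smooth and zero near $P$, such that $S:=\supp(1-\chi)$ is a union of compact sets $S_p\subseteq W_p$.
If $u\in\Diff^\infty_c(M)$ maps each $S_p$ into $W_p$, define a smooth map $u^\chi\colon M\to M$ by
$$
u^\chi(x):=\begin{cases}x+\chi(x)\bigl(u(x)-x\bigr)&\text{if $x\in S_p$, computed in $W_p$,}\\u(x)&\text{if $x\notin S$.}\end{cases}
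$$
Then $\supp u^\chi\subseteq\supp u$. We regard $u^\chi$ as defined only if it is a diffeomorphism.
With this domain, $u\mapsto u^\chi$ is admissible. Consider the recursion
$$
k_0:=\id,\qquad k_{j+1}:=\bigl(g\,hk_jh^{-1}\bigr)^\chi.
$$

Suppose $g$ is supported in a compact $h$-invariant set $L$. Then so are the $k_j$, as far as they are defined.
If $\chi(x)=0$, then $k_j(x)=x$ for all $j$. In general, $k_{j+1}(x)$ is determined by $k_j(h^{-1}(x))$, by a rule independent of $j$.
Induction on $i$ therefore shows:
$$
\chi(h^{-i}(x))=0\quad\Longrightarrow\quad k_{j+1}(x)=k_j(x)\ \text{ for $j\geq i$}.
$$
Every backward orbit enters the interior of $\{\chi=0\}$. By compactness, those starting in $L$ do so within $j_0$ steps, where $j_0$ does not depend on $g$.
Thus, if $k_{j_0+1}$ is defined, then it equals $k_{j_0}$, and so do all later terms.
A smooth family $g_t$ is supported in one such $L$, locally in $t$. It follows that $g\mapsto k:=\lim_jk_j$ is admissible,
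on the set of those $g$ for which all $k_j$ are defined.

The limit satisfies $k=(g\,hkh^{-1})^\chi$, so $k=g\,hkh^{-1}$ outside $S$. Hence
$$
\bar g:=g\,[k,h]^{-1}=g\,hkh^{-1}k^{-1}
$$
is supported in $k(S)$. Finally we shrink the domain by requiring $k(S)\subseteq U$.
This condition is open along smooth families, because it concerns only the compact set $S\cap L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $X_3:=X$ and $P$ be given by Proposition~\ref{P:grad}. Choose a locally finite family of disjoint charts, each identified with $\R^n$
and centered at a point $p\in P$. In the chart at $p$, Proposition~\ref{P:two} provides fields $X_{1,p},X_{2,p}$, a number $\varepsilon_p$,
and maps $\varrho_{1,p},\varrho_{2,p}$. We take these fields so small that the sums $X_i:=\sum_pX_{i,p}$, $i=1,2$, lie in the prescribed neighborhood of zero.
The sums are complete, since their summands have disjoint compact supports.

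Let $U$ be the union of the interiors of the cubes $Q_{\varepsilon_p}$, and write $g=\bar g\,[k,\exp(X_3)]$ as in Proposition~\ref{P:grad}.
As $\bar g$ has compact support in $U$, it preserves each cube. So $\bar g=\prod_p\bar g_p$, with $\bar g_p$ supported in the cube at $p$.
Along a smooth family, all but finitely many $\bar g_p$ are the identity, locally uniformly in the parameter. Therefore
$$
\sigma_1(g):=\prod_p\varrho_{1,p}(\bar g_p),\qquad\sigma_2(g):=\prod_p\varrho_{2,p}(\bar g_p),\qquad\sigma_3(g):=k
$$
are admissible maps on $\Diff^\infty_c(M)$. Chart by chart we have $\bar g=[\sigma_1(g),\exp(X_1)][\sigma_2(g),\exp(X_2)]$, and so
$$
g=[\sigma_1(g),\exp(X_1)]\,[\sigma_2(g),\exp(X_2)]\,[\sigma_3(g),\exp(X_3)].
$$
Thus $(\sigma_1,\sigma_2,\sigma_3)$ is a smooth local right inverse of $K$ at the identity.
\end{proof}

\end{document}
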